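\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

{\bf \large Lagrange's solutions can remain the only syzygy-free ones at nonzero angular momentum.}

\medskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small {\bf Abstract.}
Montgomery proved that at zero angular momentum and negative energy only Lagrange's solution of the three-body problem avoids syzygies. He asked whether this can persist at nonzero angular momentum. We prove that it does, for an open set of masses and a half-line of Dziobek constants containing that of the circular Lagrange solution in its interior. We also sharpen the zero angular momentum theorem, for all masses, to an optimal integral inequality.}

\vskip .3cm

We study the planar Newtonian three-body problem, with energy $H=K/2-U$, angular momentum $J$ and moment of inertia $I=R^2$. Here $U=\sum m_im_j/r_{ij}$. A syzygy is an instant when the bodies lie on a line, binary collisions included. Solutions are taken on their maximal interval of existence. For $H<0$ put
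$$\nu=2|H|J^2,\qquad \nu_L=\frac{(m_1m_2+m_2m_3+m_3m_1)^3}{m_1+m_2+m_3}.$$
The Dziobek constant $\nu$ is invariant under scaling. In Lagrange's homographic solutions the triangle is equilateral at all times. They exist for $0\le\nu\le\nu_L$ and have eccentricity $\sqrt{1-\nu/\nu_L}$.

Montgomery \cite{Mont07}, completing \cite{Mont02}, showed that for $\nu=0$ no other solution is free of syzygies. He observed that this fails for $\nu>0$ when one mass dominates, and asked whether it holds for some masses and some $\nu>0$. The answer is yes.

\begin{thm}\label{thm:main}
Normalize $m_1+m_2=1$. There is a $\delta_0>0$ such that to every $\mu$ with $0<|\mu-\frac12|<\delta_0$ there corresponds a $\delta>0$ with the following property. If
$$|m_1-\mu|<\delta,\qquad 0\le m_3<\delta,\qquad H<0,\qquad \nu\ge(1-\delta)\nu_L,$$
then every solution has a syzygy, except for Lagrange's homographic solutions.
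\end{thm}

No boundedness or periodicity is assumed. For $\nu>\nu_L$ there is no exception at all. The case $m_3=0$ is allowed. It says that in the circular or slightly elliptic restricted problem with these primaries, every orbit other than $L_4$ and $L_5$ meets the line of the primaries. In the circular problem this holds at every value of the Jacobi constant.

The closest results we know are the following. Tsygvintsev \cite{Tsy23} gave sufficient conditions, valid for any $J$, for the positions or the velocities to become collinear. For equal masses he showed in \cite{Tsy26} that along a bounded complete syzygy-free solution the angular momentum of each body lies between $0$ and $2J/3$. This restricts such solutions but does not identify them. Nicholls \cite{Nich} proved, for all mass ratios, that periodic orbits of the circular restricted problem have syzygies if they lie in the bounded Hill region below the second critical energy. The points $L_4,L_5$ lie above those energies.

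Our second result is a quantitative form of Montgomery's theorem.

\begin{thm}\label{thm:sharp}
Let the masses be arbitrary positive numbers and let $J=0$. A solution with no syzygy on a bounded interval $(a,b)$ satisfies
\begin{equation}\label{eq:sharp}
\Big(\int_a^bU\,dt\Big)^3\le4\pi^2\nu_L\,(b-a).
\end{equation}
A solution which begins at $a$ and ends at $b$ in triple collision, continued through any binary collisions, satisfies the opposite inequality. In either case equality holds only for the Lagrange homothety solution with lifespan $(a,b)$.
\end{thm}

If $H<0$ then $U\ge|H|$, so (\ref{eq:sharp}) bounds $b-a$. (Time bounds of this kind are known; see \cite{Tsy24}.) A syzygy-free solution must then begin and end in triple collision, so equality holds, and we recover the theorem of \cite{Mont07}. Between two triple collisions $\int U\,dt=2|H|(b-a)$. Hence Lagrange's solution has the shortest lifespan at its energy, which answers the last question of \cite{Mont07}.

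\medskip
{\bf Motivation.} The proofs in \cite{Mont02,Mont07} rest on a weighted derivative of the height of the triangle in shape space, which is monotone between syzygies. When $J\neq0$ the Coriolis force destroys this monotonicity. We add a correction which cancels the Coriolis term on the collinear shapes. What is left of that term is nearly proportional to the gravitational force, and is just small enough to be absorbed.

\medskip
{\bf Proof of Theorem \ref{thm:main}.}

\smallskip
{\bf The equations.} Let $q_1,q_2,q_3\in\mathbb C$ be the positions and write $u\cdot v={\rm Re}\,\bar uv$. We use rotating and pulsating coordinates:
$$\xi=q_2-q_1,\quad \rho=|\xi|,\quad \ell={\rm Im}\,\bar\xi\dot\xi,\quad z=x+iy=\frac{q_3-\frac12(q_1+q_2)}{\xi}.$$
Syzygies correspond to $y=0$. Put $z_1=z+\frac12$, $z_2=z-\frac12$ and $r_j=|z_j|$. The equilateral shape with $y>0$ is $z_L=i\sqrt3/2$. Define
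$$a(r)=1-r^{-3},\qquad w(r)=(r^2-1)a(r),\qquad e(r)=r^2+2/r-3.$$
A subscript $j$ on one of these functions denotes its value at $r_j$. Set
$$\bar a=m_1a_1+m_2a_2,\qquad W=m_1w_1+m_2w_2,\qquad E=m_1e_1+m_2e_2 .$$
In the upper half plane $W$ is positive except at $z_L$. Newton's equations give
$$\ddot\xi=\frac{\xi}{\rho^3}\Big(-1+m_3\Big(\frac{z_2}{r_2^3}-\frac{z_1}{r_1^3}\Big)\Big),\qquad \frac{d}{dt}(\xi^2\dot z)=\frac{\xi^2}{\rho^3}\,\mathcal F(z),$$
where
$$\mathcal F=m_1a_1z_1+m_2a_2z_2+m_3(a_2-a_1)z_1z_2 .$$
Let a prime denote $d/d\tau=\rho^2d/dt$. Then
\begin{equation}\label{eq:motion}
z'=p,\qquad p'+2i\ell p=\rho\,\mathcal F(z),\qquad \ell'=m_3\rho\,y\,(a_1-a_2).
\end{equation}
The zeros of $\mathcal F$ are the central configurations. In $y\ge0$ there are four: $z_L$, and one Euler point in each of the three intervals into which $\pm\frac12$ cut the real axis. We call the corresponding points $(z,p)=(z,0)$ the \emph{rest points}.

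A solution with $J\ne0$ has no triple collision \cite{Sund}, so a syzygy-free one exists for all time. The following bounds are proved in Appendix \ref{app:bounds}.

\begin{prop}\label{prop:bounds}
There is a constant $C_0$ such that, whenever $m_1,m_2\ge\frac13$, $0\le m_3\le1$, $H<0$ and $\nu\ge\nu_L/2$, every syzygy-free solution satisfies at all times
$$1/C_0\le r_1,r_2\le C_0,\qquad |p|^2\le C_0\rho .$$
\end{prop}

{\bf A monotone function.} Put $\kappa=\sqrt7$ and $\eta=8-3\kappa$. Define
\begin{align*}
V&=-i\big(z^2+\tfrac34\big),\\
G&=-\tfrac23x^3-\tfrac32x+(2-\kappa)xy^2+\frac\kappa2\Big(\frac{x+\frac12}{r_1}+\frac{x-\frac12}{r_2}\Big),\\
k&=\frac\kappa2(a_1z_1+a_2z_2)+\eta x,\\
F&=V\cdot p+\ell G .
\end{align*}
The term $V\cdot p$ equals $y^2\big((|z|^2+\frac34)/y\big)'$. Up to a positive factor it is minus the derivative of the height function of \cite{Mont02}. The term $\ell G$ is the correction. Direct computation gives
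$${\rm Re}\,\frac{dV}{dz}=2y,\quad V\cdot z_j=y(r_j^2-1),\quad V\cdot(z_1z_2)=-2xy,\quad 2iV+\nabla G=y\,ik .$$
Since $V\cdot(ip)=-(iV)\cdot p$, equations (\ref{eq:motion}) yield
\begin{equation}\label{eq:F}
F'=y\,\Phi,\qquad \Phi=2|p|^2+\ell\,(ik)\cdot p+\rho W+m_3\rho\,(a_1-a_2)(2x+G).
\end{equation}
The sign of $\Phi$ is controlled by the next proposition, which is proved in Appendix \ref{app:ineq}. We write $\Delta_+=\max(\Delta,0)$.

\begin{prop}\label{prop:ineq}
Let $m_1=m_2=\frac12$, $y\ge0$, $z\neq\pm\frac12$ and $u\ge0$. Put $\Delta=(u^2-E)/2$. Then
$$2u^2-u|k|+W-\Delta_+\bar a>0$$
unless $z=z_L$ and $u=0$. Moreover $8W-|k|^2\ge c\,|z-z_L|^2$ near $z_L$, for some $c>0$.
\end{prop}

From now on $\Delta=(|p|^2-E)/2$. Let $\mathcal K$ be the compact set
$$y\ge0,\qquad 1/C_0\le r_1,r_2\le C_0,\qquad |p|^2\le2C_0 .$$
Regard $\Phi$ as a function of $(z,p)$ with parameters $(m_1,m_3,\rho,\ell)$, and put $d^2=|p|^2+|z-z_L|^2$. At the parameter value $(\frac12,0,1,1)$, Proposition \ref{prop:ineq} bounds $\Phi$ below by a positive multiple of $d^2$ near $(z_L,0)$. The functions $k,a_j,x,G$ vanish at $z_L$. So changing the parameters by $\epsilon$ changes $\Phi$ by $O(\epsilon d^2)$. Also $\Delta\bar a=O(d^3)$. Away from $(z_L,0)$ we use the strict inequality of the proposition and the compactness of $\mathcal K$.

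Thus there is a $\delta_0\in(0,\frac16)$ such that, for all parameters differing from $(\frac12,0,1,1)$ by less than $\delta_0$ in each entry,
\begin{gather}
\Phi\ge c\,d^2\ \text{ on a fixed neighborhood of }(z_L,0),\label{eq:local}\\
\Phi-\Delta_+\bar a>0\ \text{ on }\mathcal K\setminus\{(z_L,0)\}.\label{eq:global}
\end{gather}
This is the $\delta_0$ of the theorem. Fix $\mu$ with $0<|\mu-\frac12|<\delta_0$.

We will use the following observation twice. Consider a solution with $y\ge0$ whose orbit in the reduced phase space has compact closure, with $\ell>0$ on that closure. Suppose some continuous function on the closure has derivative $y\Psi$ along the flow, where $\Psi$ is continuous, nonnegative, and vanishes only where $(z,p)=(z_L,0)$. \emph{Then $(z,p)$ tends to a rest point as $\tau\to+\infty$, and also as $\tau\to-\infty$.}

Indeed, $y\Psi\equiv0$ along any solution in a limit set. If $y>0$ at some time on such a solution, then it is at $(z_L,0)$. If $y\equiv0$, the imaginary part of (\ref{eq:motion}) gives $\ell\,{\rm Re}\,p=0$, so $p=0$ and $\mathcal F(z)=0$. Limit sets are connected and there are only four rest points, so the observation follows.

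\smallskip
{\bf The circular restricted case.} Let $m_1=\mu$, $m_3=0$ and $\rho=\ell=1$. Then (\ref{eq:motion}) becomes
\begin{equation}\label{eq:restr}
z''+2iz'=\tfrac12\nabla E ,
\end{equation}
and $\Delta$ is the Jacobi integral. Since $m_1\neq m_2$, it takes four different values at the four rest points. This is classical; see \cite{Szeb} or \cite{Nich}.

\begin{lemma}\label{lem:restr}
A solution of (\ref{eq:restr}) which stays in $\mathcal K$ for all $\tau\in\mathbb R$ is a rest point.
\end{lemma}

{\bf Proof.} The imaginary part of (\ref{eq:restr}) reads $(y'+2x)'=y\bar a$. Since $\Delta$ is constant, the function
$$\widetilde F=F-\Delta_+(y'+2x)$$
has derivative $y(\Phi-\Delta_+\bar a)$. By (\ref{eq:global}) and the observation, the solution tends to a rest point in each time direction. The two rest points have the same value of $\Delta$, so they coincide. The monotone function $\widetilde F$ therefore has equal limits at $\pm\infty$, and is constant. So $y(\Phi-\Delta_+\bar a)\equiv0$, and as above the solution is a rest point. QED

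\smallskip
{\bf The general case.} Suppose that no $\delta$ works for $\mu$. Then for each $\delta$ in a sequence tending to $0$ there are masses and a syzygy-free solution which satisfy the hypotheses of the theorem, and the solution is not Lagrange's. By a reflection, a time reversal and a scaling we arrange that $y>0$ and $J=m_1m_2$.

We first show that $\rho$ and $\ell$ tend to $1$, uniformly in time. By Proposition \ref{prop:bounds},
$$I=\rho^2\big(m_1m_2+O(\delta)\big),\qquad RU=(m_1m_2)^{3/2}+O(\delta).$$
Sundman's inequality $J^2+\dot I^2/4\le IK$ can be written
$$\dot I^2/4+\big(R\sqrt{2|H|}-J\big)^2\le2R\,\big(RU-\sqrt\nu\big).$$
In particular $\sqrt\nu\le RU$. Together with $\nu\ge(1-\delta)\nu_L$ this gives $\sqrt\nu=(m_1m_2)^{3/2}+O(\delta)$, and so $2|H|=m_1m_2+O(\delta)$. The right hand side above is then $O(\delta\rho)$. Hence $\rho=1+O(\sqrt\delta)$ and $\dot I$ is bounded. With $\zeta=m_1z_1+m_2z_2$ we have
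\begin{equation}\label{eq:J}
J=\frac{I}{\rho^2}\,\ell+\frac{m_3}{1+m_3}\,{\rm Im}\,\bar\zeta p ,
\end{equation}
so $\ell=1+O(\delta)$. For small $\delta$ it follows that $\tau$ ranges over all of $\mathbb R$, that $(z,p)$ stays in $\mathcal K$, and that the reduced orbit has compact closure.

Translate each solution in $\tau$ by an arbitrary amount. By (\ref{eq:motion}), a subsequence of the translates converges on bounded intervals to a solution of (\ref{eq:restr}) which stays in $\mathcal K$. By Lemma \ref{lem:restr} the limit is a rest point. Since the translations were arbitrary, the distance from $(z,p)$ to the set of four rest points of (\ref{eq:restr}) tends to $0$ uniformly in $\tau$. By connectedness, for small $\delta$ the whole solution lies in a small neighborhood of a single one of them.

On this neighborhood $\Phi\ge0$, with equality only at $(z_L,0)$. Near $(z_L,0)$ this is (\ref{eq:local}). Near an Euler point it holds because $W>0$ there, while $p$ and $m_3$ are small. By (\ref{eq:F}) and the observation, $(z,p)$ tends to a rest point in each time direction. The neighborhood contains only one rest point for the masses at hand, so the two limits agree. Since $I/\rho^2$ depends only on $z$, equation (\ref{eq:J}) shows that the two limits of $\ell$ agree as well.

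Thus the monotone function $F$ has equal limits at $\pm\infty$ and is constant. As $y>0$, we get $\Phi\equiv0$, that is, $z\equiv z_L$. The solution is Lagrange's, a contradiction. QED

\medskip
{\bf Proof of Theorem \ref{thm:sharp}.}

Represent a centered configuration by the real $2\times2$ matrix $X$ whose columns are its Jacobi vectors, scaled so that $K=|\dot X|^2$. Newton's equations read $\ddot X=-XA$. Here $A$ is the symmetric matrix for which
$${\rm tr}\,(YAY^T)=\sum m_im_j\,s_{ij}^2/r_{ij}^3$$
for every configuration $Y$, where $s_{ij}$ are the mutual distances of $Y$. The condition $J=0$ says that $\dot XX^T$ is symmetric.

Suppose that $X$ has no syzygy on $(a,b)$. Then $S=X^{-1}\dot X$ is symmetric and satisfies the Riccati equation $\dot S+S^2+A=0$, which was used for syzygies in \cite{Tsy24}. For any path $Y(t)$ it gives
$$|\dot Y|^2-{\rm tr}\,(YAY^T)=|\dot Y-YS|^2+\frac d{dt}\,{\rm tr}\,(YSY^T).$$
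Integrate this for $Y$ of compact support. By Fatou's lemma the resulting inequality extends to all $Y\in H^1_0(a,b)$. We combine it with $s^2/r^3\ge3/r-2/s$, which is strict unless $s=r$, and obtain
$$\int_a^b|\dot Y|^2\ge\int_a^b{\rm tr}\,(YAY^T)\ge3\int_a^bU(X)-2\int_a^bU(Y).$$

Now let $Y$ be a solution which begins at $a$ and ends at $b$ in triple collision. It has zero angular momentum and finite action, and its $\dot I$ is continuous and vanishes at both ends \cite{Sund}. So $Y\in H^1_0$, and the identity $\ddot I=2K-2U$ gives $\int|\dot Y|^2=\int U(Y)$. Therefore
$$\int_a^bU(X)\le\int_a^bU(Y),$$
with equality only if $X$ and $Y$ have the same mutual distances at all times.

The Lagrange homothety solution with lifespan $(a,b)$ can play the role of either $X$ or $Y$. It has $\int U=2|H|(b-a)$, and $(2|H|)^3(b-a)^2=4\pi^2\nu_L$ by Kepler's third law. So it gives equality in (\ref{eq:sharp}). Using it as $Y$ proves the first assertion. Using it as $X$ proves the second, which is in the spirit of Gordon's theorem \cite{Gord}. QED

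\medskip
{\bf Discussion. Open questions.} One would like to know, for each choice of masses, exactly which $\nu$ have Lagrange's solutions as their only syzygy-free ones. Theorem \ref{thm:main} falls well short of this. It says nothing about three nearly equal masses, the case singled out in \cite{Mont07}, nor about small $\nu>0$. We have not computed $\delta_0$ or $\delta$, and the margins in Appendix \ref{app:ineq} are thin.

Equal primaries are excluded for one reason. The two outer Euler points then have the same Jacobi constant, and our function does not rule out an orbit joining them in the upper half plane.

Instability of Lagrange's solution should not be expected to suffice by itself. Sicardy \cite{Sic} finds numerically periodic orbits around $L_4$ for mass ratios slightly beyond Routh's value. For which mass ratios are $L_4$ and $L_5$ the only syzygy-free orbits of the circular restricted problem?

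\section{Appendix: Bounds near collision and near infinity.}\label{app:bounds}

We prove Proposition \ref{prop:bounds}. Each step argues by contradiction along a sequence of syzygy-free solutions, whose masses may vary in the allowed range. We pass to subsequences freely, and $C$ denotes constants independent of the sequence index. The center of mass is at rest. Since $K\le2U$, we always have $|\dot q_1|^2+|\dot q_2|^2\le CU$.

\begin{lemma}\label{lem:kepler}
Let $\xi_n:\mathbb R\to\mathbb C\setminus\{0\}$ solve $\ddot\xi_n=-M_n\xi_n/|\xi_n|^3+f_n$, with $M_n\to M>0$ and $|\xi_n(0)|=1$. Let the Kepler energies at $t=0$ tend to a finite limit $h$. Suppose that, as long as $t$ and $\xi_n$ remain bounded, $f_n\to0$ uniformly and a continuous determination of $\arg\xi_n$ stays within $o(1)$ of a fixed interval $\Theta$. Then $|\Theta|>\pi$. If $h<0$ then $|\Theta|\ge2\pi$, even when the hypotheses hold only for $t\ge0$.
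\end{lemma}

{\bf Proof.} Use Levi-Civita's variables $\xi_n=\omega^2$ and $dt=|\xi_n|\,ds$. In them $\omega$ and the Kepler energy $h_n$ satisfy the regular system
$$2\omega_{ss}=h_n\omega+|\omega|^2\bar\omega f_n,\qquad (h_n)_s=2\,{\rm Re}\,(\bar\omega\bar\omega_sf_n).$$
So on bounded $s$-intervals $\omega$ converges to a solution of
$$2\omega_{ss}=h\omega,\qquad 2|\omega_s|^2=M+h|\omega|^2,$$
which stays in a closed sector of opening $|\Theta|/2$.

If $h<0$, then $\omega$ changes sign after a half period, so $|\Theta|\ge2\pi$. Let $h\ge0$ and suppose $|\Theta|\le\pi$. After a rotation, both real coordinates of $\omega$ are nonnegative for all $s$. For $h=0$ they are then constant. For $h>0$ they are nonnegative combinations of $\exp(\pm s\sqrt{h/2})$. In both cases $2|\omega_s|^2\le h|\omega|^2$, which contradicts $M>0$. QED

\smallskip
{\bf (a) $|z|$ is bounded.} Suppose that $|z(0)|\to\infty$, and scale so that $\rho(0)=1$. Let $Y$ be the vector from the center of mass of bodies $1,2$ to body $3$, so that $N=|Y(0)|\to\infty$. Absence of syzygies means that $\arg\xi-\arg Y$ stays in an interval of length $\pi$.

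At $t=0$ the potential $U$ is bounded, hence so is $\dot\xi$. If $h_n$ denotes the Kepler energy of $\xi$, then
$$0>H=m_1m_2h_n+\frac{m_3}{2(1+m_3)}|\dot Y|^2+o(1).$$
So $h=\lim h_n\le0$. Reverse time if necessary so that $Y\cdot\dot Y\ge0$ at $t=0$. For bounded $t\ge0$, and while $\xi$ is bounded, we have $Y=Y(0)+t\dot Y(0)+o(1)$. So the perturbation of $\xi$ tends to $0$, and $\arg Y$ stays within $o(1)$ of an interval of length $\pi/2$. Lemma \ref{lem:kepler}, with $|\Theta|=3\pi/2$, excludes $h<0$.

If $h=0$, then $H\to0$ and $m_3|\dot Y(0)|^2\to0$. Since $\nu$ is bounded below, $|J|\to\infty$. But $|J|\le C+m_3N|\dot Y(0)|$, so $m_3N|\dot Y(0)|\to\infty$. Dividing, $|\dot Y(0)|/N\to0$. Thus $\arg Y$ is constant up to $o(1)$ on bounded intervals, in both time directions. The lemma with $|\Theta|=\pi$ gives a contradiction.

\smallskip
For $j=1,2$ let $v_j=\rho^{1/2}|\dot q_3-\dot q_j|$. This speed is invariant under scaling.

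\smallskip
{\bf (b) For each $B$ there is a $c>0$ such that $r_jv_j^2\le B$ implies $r_j\ge c$.} Otherwise $r_j(0)\to0$ while $r_jv_j^2\le B$ at $t=0$. Scale so that $|q_3-q_j|=1$ at that time. Then $|\dot q_3-\dot q_j|^2\le B$ and $U$ is bounded, so all three velocities are bounded. The remaining body is at a distance tending to infinity. On bounded time intervals its perturbing force tends to $0$, and its direction from the pair is constant up to $o(1)$. The lemma, applied to $q_3-q_j$ with $|\Theta|=\pi$, gives a contradiction.

\smallskip
{\bf (c) If $r_j=\min(r_1,r_2)$, then $r_jv_j^2$ is bounded.} Suppose that $r_jv^2\to\infty$ at $t=0$, where $v=v_j(0)$, and scale so that $\rho(0)=1$. By (a), $v\to\infty$. At $t=0$ we have $|\dot q_1|^2+|\dot q_2|^2\le C(1+1/r_j)=o(v^2)$.

Fix a constant $\Lambda\ge1$ much larger than the bound in (a). Follow the solution for $0\le t\le\Lambda/v$, for as long as no velocity has changed by more than $v/(100\Lambda)$. During this time $\frac12\le\rho\le2$, and each $\dot q_3-\dot q_i$, $i=1,2$, is within $v/2$ of a fixed vector of length $v$.

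Let $D$ be the least distance from body $3$ to another body during this time. By (b), $Dv^2\to\infty$. Hence
$$\int\frac{dt}{|q_3-q_i|^2}\le\frac{C}{Dv}=o(v),\qquad \int\frac{dt}{\rho^2}=O(1/v).$$
So the velocities change by $o(v)$, and the proviso holds up to $t=\Lambda/v$. By then body $3$ has moved at least $\Lambda/2$ relative to the others. This contradicts (a).

\smallskip
By (b) and (c), $\min(r_1,r_2)$ is bounded below and the corresponding $v_j$ is bounded. Then $\rho U$, and with it $\rho|\dot\xi|^2$, is bounded. Since $|p|=\rho\,|\dot q_3-\dot q_j-z_j\dot\xi|$, Proposition \ref{prop:bounds} follows. QED

\section{Appendix: The inequality.}\label{app:ineq}

We prove Proposition \ref{prop:ineq}, so $m_1=m_2=\frac12$. By symmetry assume $x\ge0$. Then
$$r_1^2-r_2^2=2x,\qquad 0\le r_1-r_2\le1\le r_1+r_2 .$$
For $\lambda>0$ put
$$Q_\lambda=4\lambda\big(W+(2-\lambda)E\big)-|k|^2 .$$
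Since $u|k|\le\lambda u^2+|k|^2/4\lambda$ and $u^2=E+2\Delta$,
\begin{equation}\label{eq:lam}
2u^2-u|k|+W-\Delta_+\bar a\ \ge\ \frac{Q_\lambda}{4\lambda}+2(2-\lambda)\Delta-\Delta_+\bar a .
\end{equation}

\begin{lemma}\label{lem:Q}
Let $\lambda_0=\max\big(2,\,3/(2r_2)\big)$. Then $Q_{\lambda_0}>0$ for $z\neq z_L$.
\end{lemma}

We prove the lemma in two cases and then deduce the proposition. We use
\begin{gather*}
|k|^2=\tfrac74\big(a_1^2r_1^2+a_2^2r_2^2+a_1a_2(r_1^2+r_2^2-1)\big)+\mathcal E,\\
\mathcal E=\kappa\eta\,x\big(a_1(x+\tfrac12)+a_2(x-\tfrac12)\big)+\eta^2x^2,\qquad 0<\kappa\eta<\tfrac16,\quad\eta^2<\tfrac1{250}.
\end{gather*}
With $g(r)=r(r+1)$ we also have
\begin{equation}\label{eq:ids}
ar^2=(r^2-1)\Big(1+\frac1g\Big),\qquad w-e=\frac{(r-1)^2(2r+1)}{r^3},\qquad 2e-w=\frac{(r-1)^3(r^2+3r+1)}{r^3}.
\end{equation}

{\bf Case 1: $r_2\ge1$.} Here $\lambda_0=2$. Put $n(r)=a(r)(r^2-\frac12)$ and $\phi(r)=4w-\frac78a^2(4r^2-1)$. For all $z$,
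\begin{equation}\label{eq:Q2}
Q_2=\phi(r_1)+\phi(r_2)+\tfrac74(a_1-a_2)(n_1-n_2)-\mathcal E .
\end{equation}
With $t=r-1$,
\begin{align*}
8\phi&=t^2(r^2+r+1)\,r^{-6}\,(1-7t+15t^2+20t^3+4t^4)\\
&=4r^2-25+24r^{-1}+18r^{-3}-28r^{-4}+7r^{-6}.
\end{align*}
The first form shows that $\phi>0$ for $r>1$. Expanding (\ref{eq:Q2}) to second order in $t_j=r_j-1$ gives
$$\tfrac38(t_1^2+t_2^2)+\big(\tfrac{63}8-\tfrac32\kappa\eta-\eta^2\big)(t_1-t_2)^2 .$$
This form is positive definite, which proves the last assertion of Proposition \ref{prop:ineq}.

For $r\ge1$ we have $dn/d(r^2)\ge\frac34$ and $da/d(r^2)=\frac32r^{-5}$. So $n_1-n_2\ge\frac32x$ and $a_1-a_2\ge3x/r_1^5$. Also $\mathcal E\le0.34x^2+\frac1{12}x(a_1-a_2)$. Therefore
$$Q_2\ge\phi(r_1)+\phi(r_2)+(7.5\,r_1^{-5}-0.34)\,x^2 .$$
For $r_1\le1.85$ the last coefficient is positive, and we are done.

Let $r=r_1\ge1.85$. The second form of $\phi$ gives $\phi(r)>\frac12r^2-\frac{25}8+\frac3r$. This is positive, so we may assume that the last coefficient is negative. Using $x\le r-\frac12$ and $(r-\frac12)^2\ge\frac12r^2$, we get
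$$Q_2\ge0.16r^2+0.34r-3.21+3r^{-1}+3.75r^{-3}.$$
At $r=\frac94$ the right side has value $0.027\ldots$ and slope $0.028\ldots$. Its second derivative exceeds $0.32$ everywhere, so it is positive.

\smallskip
{\bf Case 2: $r_2<1$.} Write $r=r_2$, $\lambda=\lambda_0$, $g=g(r)$, and
$$A=-a_2>0,\qquad \beta=1-r^2,\qquad b=\tfrac74Ar^2 .$$
Then $w_2=A\beta$, and $\beta\le\frac23Ar^2$ by (\ref{eq:ids}). We have $Q_\lambda=P_2+P_1-\mathcal E$, where
\begin{align*}
P_2&=2\lambda w_2-2\lambda(\lambda-2)e_2-\tfrac74A^2r^2,\\
P_1&=2\lambda w_1-2\lambda(\lambda-2)e_1-\tfrac74a_1^2r_1^2+\tfrac74Aw_1+ba_1 .
\end{align*}
Define
$$D=\frac{49(g+1)^2}{16g(21-5g)}\,w_2\quad\text{if }r\ge\tfrac34,\qquad D=\tfrac58Ar^2\quad\text{if }r<\tfrac34 .$$
It suffices to prove
\begin{equation}\label{eq:two}
P_1-\mathcal E\ge-\tfrac1{20}w_2-D,\qquad P_2>\tfrac1{20}w_2+D .
\end{equation}

\emph{The first inequality when $r_1\ge1$.} By (\ref{eq:ids}), $e_1\le w_1$ and $a_1^2r_1^2\le\frac32w_1$. Hence
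$$P_1\ge\big(6\lambda-2\lambda^2-\tfrac{21}8+\tfrac74A\big)w_1+ba_1\ge w_1+ba_1 .$$
The last step is clear for $\lambda=2$. For $s=1/r\ge\frac43$ the bracket is $9s-\frac92s^2+\frac74s^3-\frac{35}8$, which is increasing and exceeds $3$ at $s=\frac43$.

Put $\sigma=r_1^2-1\in[0,3]$. Then $2x=\sigma+\beta$, $1-2x=r^2-\sigma$ and $x\le\frac32$. By concavity $\sigma\le\frac{24}7a_1$. So
$$\mathcal E\le\tfrac16a_1(\sigma+\beta)+\tfrac1{24}A(\beta+\sigma r^2)+\tfrac1{500}(\sigma^2+\beta^2)\le\tfrac15w_1+\tfrac16ba_1+\tfrac1{20}w_2 .$$
Thus $P_1-\mathcal E\ge-w_2/20$.

\smallskip
\emph{The first inequality when $r_1<1$.} Now $a_1<0$ and $2x\le\beta$, so
$$\mathcal E\le\tfrac1{24}A\beta+\tfrac1{1000}\beta^2\le\tfrac1{20}w_2 .$$
It remains to show that $P_1\ge-D$. Put $\Gamma=4\lambda-\lambda^2+\frac74A$, and for $0<v<1$ define
$$\gamma(v)=\Gamma-\tfrac74\big(1+1/g(v)\big),\qquad \chi(v)=\gamma(v)(1-v^2)-b .$$
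By (\ref{eq:ids}), $e_1\le w_1/2$, and so $P_1\ge|a_1|\,\chi(r_1)$. The function $\gamma$ is increasing and $|a(v)|/(1-v^2)$ is decreasing. Minimizing a quadratic in $1-r_1^2$ gives
\begin{equation}\label{eq:schur}
P_1\ge-\frac{|a(v)|}{1-v^2}\,\frac{b^2}{4\gamma(v)}\qquad\text{whenever }v\le r_1\text{ and }\gamma(v)>0 .
\end{equation}

If $r\ge\frac34$, take $v=r$. The inequality $w_2\ge2e_2$ is equivalent to $gA\ge2(2-g)$. So
$$\gamma(r)=\frac{9g-7+7gA}{4g}\ge\frac{21-5g}{4g}.$$
As $b=\frac74\beta(g+1)/g$, inequality (\ref{eq:schur}) gives $P_1\ge-D$.

If $r<\frac34$, put $s=1/r$. Then $\Gamma=6s-\frac94s^2+\frac74(s^3-1)$ and $b=\frac74(s-s^{-2})$. At $s=\frac43$ we find $\Gamma=6.39\ldots$, $\chi(\frac12)=0.38\ldots$ and $\chi(\frac34)=0.10\ldots$. For $s\ge\frac43$ we have $d\Gamma/ds\ge9$ and $db/ds\le3.3$, so $\chi(\frac12)$ and $\chi(\frac34)$ increase with $s$. Moreover
$$\chi(v)=\Gamma-b-\big(\Gamma-\tfrac74\big)v^2-\tfrac7{4v}$$
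is concave in $v$. Therefore $\chi>0$ on $[\frac12,\frac34]$.

Since $r_1\ge\frac12$, this gives $P_1\ge0$ when $r_1\le\frac34$. When $r_1\ge\frac34$, take $v=\frac34$ in (\ref{eq:schur}). From $\chi(\frac34)>0$ we get $\gamma(\frac34)>\frac{16}7b$, and hence $P_1\ge-\frac{37}{108}b\ge-D$.

\smallskip
\emph{The second inequality.} If $r\ge\frac34$, then $P_2=(9g-7)w_2/(4g)$ and $\frac{21}{16}\le g\le2$. We need
$$4(8.8g-7)(21-5g)-49(g+1)^2>0 .$$
The left side is concave in $g$. Its values at the two endpoints are $0.72\ldots$ and $25.4$.

If $r<\frac34$, then $P_2=(1-r)^2(5-26r+33r^2+22r^3-7r^4)/(4r^4)$, and
\begin{align*}
\frac{40r^4}{1-r}\Big(P_2-\frac{w_2}{20}-D\Big)&=50-312r+588r^2-135r^3-313r^4+47r^5\\
&=(3r-1)^2(43-36r-31r^2+5r^3)\\
&\qquad+(7-18r+16r^2-2r^3-4r^4+2r^5).
\end{align*}
On $[0,\frac34]$ the cubic factor decreases to $0.67\ldots$, and the last bracket is at least $7-18r+12r^2>0$. This proves (\ref{eq:two}) and Lemma \ref{lem:Q}. QED

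\smallskip
{\bf Proof of Proposition \ref{prop:ineq}.} At $z=z_L$ the expression equals $2u^2$. Let $z\ne z_L$. If $\Delta\le0$, use (\ref{eq:lam}) with $\lambda=\lambda_0\ge2$. If $\Delta>0$, it suffices by (\ref{eq:lam}) to find a positive $\lambda\le2-\bar a/2$ with $Q_\lambda>0$.

Suppose first that $\bar a\le0$. Then $\lambda_0$ will do. This is clear if $\lambda_0=2$. Otherwise, with $s=1/r_2$, we have $a_1<1$ and so
$$2-\bar a/2-\lambda_0>\tfrac14(s^3-6s+6)>0 .$$

Now suppose that $\bar a>0$. Then $a_2>-1$, so $r_2>\frac34$ and $Q_2>0$. Take $\lambda=2-\bar a/2$. We have $Q_\lambda-Q_2=2\bar a\,(\lambda E-W)$ and
$$2(\lambda E-W)=\psi(r_1)+\psi(r_2)+\tfrac14(a_1-a_2)(e_1-e_2),$$
where
$$\psi=2e-w-\tfrac12ae=\frac{(r-1)^3(r^3+3r^2-r-2)}{2r^4}=\frac{(r-1)^3}2+\frac{(r-1)^4(2-r)(r+1)^2}{2r^4}.$$
If $r_2\ge1$, all three terms in the expression for $2(\lambda E-W)$ are nonnegative.

If $r_2<1$, then $r_1\le2$ and $a_1>|a_2|$. Since $a\le3(r-1)$, we get $r_1-1>1-r_2$. So $\psi(r_1)+\psi(r_2)\ge0$, by the last form of $\psi$. Finally $de/da=\frac23ar^5$, which gives $e_1\ge a_1^2/3\ge a_2^2/3\ge e_2$.

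In both cases $Q_\lambda\ge Q_2>0$. QED

\end{document}
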